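\documentclass[pre,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{On Statistics of Self-Diffusion in a Finite Gas on a Torus:\\
Gaussian Law at All Times and Critical Order of Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-diffusion in a micro-canonical gas of $N$ hard spheres on a torus is studied in the Boltzmann-Grad limit at fixed $N$, starting from Newton's equations and without any closure hypothesis. The normalized moments of displacement are shown to be Gaussian, with the Boltzmann-Lorentz diffusivity, up to an error $O(t^{-1/2}+N^{-1/2}\ln N)$ at all times $t\ge1$. Thus no cross-over occurs at $t\approx N$. For every $N\ge3$ the central limit theorem holds. What $N$ does determine is the order of moments, found explicitly, above which Gaussian scaling fails.
\end{abstract}

\maketitle

\section{Introduction}

Kuzovlev \cite{k2}, continuing \cite{k1}, considered the displacement $R(t)$ of one particle in a gas of $N$ particles on a torus, at fixed energy and zero total momentum. He closed the BBGKY equations by a ``weakened molecular chaos'' hypothesis and solved the resulting chain. With time counted in mean free flights, the chain gives $\langle R^4\rangle/3\langle R^2\rangle^2\approx\ln t$ for $1\ll t<N$, which signals 1/f noise of diffusivity. At $t>N$ its solution becomes meaningless. The time $N$ was interpreted as a cross-over to Gaussian statistics, and a description valid through and beyond this time was left open.

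The published rigorous results for large gases stop far short of $t\approx N$. When the mean free path is comparable with the torus and $N\to\infty$, a tagged sphere obeys the Boltzmann-Lorentz equation at fixed times \cite{blls}. It becomes Brownian on times bounded by a power of $\ln\ln N$ \cite{bgs,fo}. At the other extreme, two spheres form a periodic Lorentz gas. Its Boltzmann-Grad limit is governed by random lattices \cite{ms1,ms2}, and in that limit the displacement is superdiffusive, with scale $\sqrt{t\ln t}$ \cite{mt}.

Here we treat every $N\ge3$ and all times. Take $N$ hard spheres of diameter $\delta$ on the torus $\mathbb R^d/l\mathbb Z^d$, where $d\ge2$ and $l^d=N\delta^{d-1}$, so that the mean free path is of order one. The positions $r_i$ are uniform among non-overlapping configurations. The velocities are uniform on the sphere
\begin{equation}
\sum_i v_i=0,\qquad \sum_i|v_i|^2=dN. \label{mc}
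\end{equation}
Put $R(t)=\int_0^t v_{1x}\,ds$, where $v_{1x}$ is one Cartesian component of $v_1$. Angular brackets denote averages in the limit $\delta\to0$ at fixed $N$ and $t$. Let $D$ be the Boltzmann-Lorentz diffusivity, let $g_n$ be the moments of the standard Gaussian law, and put
\[
\kappa_N=\min\Big\{\frac{N(N-1)}2,\ (d+1)N-2d-1\Big\}\ \ge3 .
\]
We prove three statements.

\medskip\noindent
(A) {\it For each integer $n\ge1$ there is $C_n$, depending only on $n$ and $d$, such that for all $N\ge3$ with $2\kappa_N>n$ and all $t\ge1$}
\begin{equation}
\left|\frac{\langle R^n(t)\rangle}{(2Dt)^{n/2}}-g_n\right|\le C_n\left(\frac1{\sqrt t}+\frac{\ln N}{\sqrt N}\right). \label{A}
\end{equation}

\noindent
(B) {\it For each $N\ge3$ there is $D_N>0$ such that, as $t\to\infty$, $R(t)/\sqrt{2D_Nt}$ converges to the standard Gaussian law together with all moments of order $p<2\kappa_N$. Moreover $|D_N-D|\le CN^{-1/2}\ln N$.}

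\medskip\noindent
(C) {\it For all $p>0$ and $t\ge1$ one has $\langle|R(t)|^p\rangle\ge c_N\,t^{p-\kappa_N}$ with $c_N>0$. Hence $\langle|R(t)|^p\rangle/t^{p/2}\to\infty$ when $p>2\kappa_N$.}

\medskip
The order of limits should be kept in mind. Since $\delta\to0$ is taken first, the mean free path is much longer than $l$. In \cite{k2} the two lengths were assumed comparable, although this was regarded as inessential and does not enter the equations there. That regime is not covered here, and no rate in $\delta$ is claimed. For the Newtonian gas itself, (\ref{A}) holds, with $C_n+1$ in place of $C_n$, on any interval $1\le t\le T$ once $\delta<\delta_0(N,T,n)$.

The main difficulty is that the Boltzmann approximation makes an error of order $N^{-1/2}$ per unit time. If it accumulated, it would compete with $\sqrt t$ precisely at $t\approx N$. We show that it does not. In a fixed fraction of collisions the outgoing particles can be interchanged without changing any probability. The tag therefore spreads over the whole gas, whose total momentum is zero.

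\section{Model equations}

{\bf 1.} We first derive the exact limit model. It is a many-particle version of the Marklof-Str\"ombergsson process \cite{ms2}. Products of independent random lattices also occur for scatterers placed on unions of lattices \cite{un}.

For $u\ne0$ let $\hat u=u/|u|$, let $P_u$ be the orthogonal projection on $u$, and put $\Theta_u=P_u+\delta^{-1}(1-P_u)$. To a pair with relative velocity $u=u_{ik}=v_i-v_k$ attach the set
\[
\Lambda_{ik}=\Theta_u\,(r_i-r_k+l\mathbb Z^d).
\]
This is a translated lattice of covolume $N$, moving with velocity $u$ during free flight. The spheres touch when one of its points reaches the image under $\Theta_u$ of the sphere of radius $\delta$. As $\delta\to0$ this image flattens to the unit disc in $u^\perp$. Denote by $\mu$ and $\mu_0$ the Haar probability measures on translated and on ordinary lattices of covolume $N$.

The model is the following Markov process $Y_t=(v(t),\{\Lambda_{ik}(t)\}_{i<k})$. Initially the velocities are uniform on (\ref{mc}), and the lattices are independent of them and of each other, with law $\mu$. Each lattice moves with its relative velocity. When a point of $\Lambda_{ij}$ arrives at a point $w$ of its disc, the velocities become
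\[
v_i'=v_i-(u\cdot\omega)\omega,\qquad v_j'=v_j+(u\cdot\omega)\omega,\qquad
\omega=w-\sqrt{1-|w|^2}\;\hat u ,
\]
where $u=u_{ij}$. Then $\Lambda_{ij}$ is replaced by $z+L$, where $z=(1-P_{u'})\omega$ and $L$ has law $\mu_0$. All other lattices with an index $i$ or $j$ are replaced by samples of $\mu$. The new samples are independent of each other and of the past.

We claim that, for every $m$, the initial state and the times, pairs, normals $\omega$ and new lattices of the first $m$ Newtonian collisions converge jointly in law to those of this process.

It suffices to prove this for independent standard Maxwellian velocities. Indeed, subtracting their mean and dividing by a common factor produces the uniform law on (\ref{mc}). In both dynamics this changes no lattice and no normal, and only rescales time.

{\bf 2.} For $b\perp u$ let $U_u(b)=1+b\,\hat u^{T}$ be the corresponding shear. Direct computation gives
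\begin{equation}
\Theta_{u+\delta\eta+o(\delta)}\,\Theta_u^{-1}\ \to\ U_u\big(-(1-P_u)\eta/|u|\big). \label{sh}
\end{equation}
By the Howe-Moore theorem \cite{hm}, the flow $U_u(sb)$ with $b\ne0$ is mixing for $\mu$ and for $\mu_0$. Any finite product of such flows is therefore ergodic. We use this as follows.

\medskip\noindent
$(*)$ {\it Let $Z$ be a random variable that includes the velocities $v$. Let $\Lambda$ be a finite family of lattices whose conditional law given $v$ is absolutely continuous with respect to product Haar measure. Suppose that the law of $(Z,\Lambda)$ is unchanged when all members of $\Lambda$ are moved by nontrivial shear flows depending only on $v$. Then $\Lambda$ has the product Haar law and is independent of $Z$.}

\medskip
To see this, average $\langle f(Z)g(\Lambda)\rangle$ along the flow and apply Birkhoff's theorem to $g$.

Now take independent uniform positions; overlaps have probability $O(\delta)$. If $u$ has a density, then $\Theta_u l\mathbb Z^d$ converges in law to $\mu_0$, independently of $u$ (equidistribution of large spheres, \cite[Sec.~5]{ms1}). Hence each single $\Lambda_{ik}$ converges to $\mu$, independently of $v$.

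The shift $v_k\to v_k+\delta s\eta$ changes the Maxwellian law by $o(1)$ in total variation. By (\ref{sh}) it shears the lattices with index $k$ and leaves the others alone. So every limit law is invariant under these shears.

Fix $i$ and consider the family $\{\Lambda_{ik}\}_{k\ne i}$. Shifting $v_k$ moves only one of its members, so by $(*)$ the members are independent. Shifting $v_i$ moves the whole family and nothing else, so by $(*)$ the family is independent of all other lattices. Thus all the lattices are independent in the limit, which is the claim for $m=0$.

The same proof applies if $r_i=r_j+\delta\omega$, with $\omega$ uniform and $\Lambda_{ij}$ replaced by $L=\Theta_u l\mathbb Z^d$. By stationarity, the mean number per unit time of $(i,j)$ collisions with outgoing state in a given set is at most a constant times the integral of $|u\cdot\omega|$ over that set under this law. Consequently, at any collision the new lattices are tight, and each of their limit laws is absolutely continuous given the outgoing velocities.

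{\bf 3.} Suppose that the claim holds for $m-1$ collisions. By Siegel's mean value formula, the points of a random lattice, apart from the prescribed exit point $z$, have absolutely continuous intensity. The limit data are therefore almost surely {\it regular}: relative velocities are nonzero, collision times are distinct, and up to the $m$th collision no lattice point touches a disc except the entry and exit points, which lie off its rim.

At regular data the time $t_m$, the pair $(i,j)$ and the normal of the $m$th collision are continuous functions of the earlier data, so they converge too. Denote all these data by $Z$. It remains to show that the lattices created at $t_m$ satisfy the hypothesis of $(*)$.

Fix a rational $T$. Restrict attention to a compact set of regular data with $t_{m-1}<T<t_m$; countably many such sets exhaust the probability. Write $q=(r_1,\dots,r_N)$ and consider infinitesimal variations of the trajectory with $\Delta q(0)=0$. At a collision of a pair $(a,b)$, linearization of the reflection law gives
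\begin{equation}
\Delta q^+=O\,\Delta q,\qquad \Delta v^+=O\,(\Delta v+\delta^{-1}K^TK\,\Delta q),\qquad
K\Delta q=|u\cdot\omega|^{1/2}\,\Pi\,(\Delta r_a-\Delta r_b). \label{var}
\end{equation}
Here $O$ is the orthogonal map taking incoming to outgoing velocities, and $\Pi$ is the projection along $u$ onto $\omega^\perp$.

Hence $\Delta q=W\Delta v$, where $W$ is the inverse of the usual wave-front curvature \cite{sc}. It starts from $W=0$, increases at unit rate during free flight, and at a collision becomes
\[
W^+=O\big[W-WK^T(\delta+KWK^T)^{-1}KW\big]O^T .
\]
So $W$ is symmetric and nonnegative, and at the end of a flight it is at least the duration of that flight. Taking determinants in (\ref{var}),
\begin{equation}
\left|\det\frac{\partial q(T)}{\partial v(0)}\right|=\delta^{-(d-1)(m-1)}\,\det W(T)\prod_{\text{collisions before }T}\det(\delta+KWK^T). \label{jac}
\end{equation}
Both $W(T)$ and the right side of (\ref{jac}) without its power of $\delta$ are continuous and nondegenerate functions of the times, velocities, normals and $\delta$, including $\delta=0$.

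Further, $d|\Delta q|^2/dt=2\Delta v\cdot W\Delta v\ge0$, and collisions preserve $|\Delta q|$. Therefore
\begin{equation}
|\Delta q(t)|\le|\Delta q(T)|,\qquad |\Delta v(t)|\le C|\Delta q(T)|\qquad(0\le t\le T). \label{mon}
\end{equation}

{\bf 4.} Fix $\eta\in\mathbb R^{dN}$. Keeping $q(0)$ fixed, vary $v(0)$ so that $q(T)$ moves along a straight segment to $q(T)+\delta^2\eta$.

As long as the trajectory stays regular, (\ref{mon}) shows that positions, velocities and collision times before $T$ change by $O(\delta^2)$, and normals by $O(\delta)$. By (\ref{sh}) all lattices in $Z$ change by $o(1)$. So the trajectory does stay regular, with the same collisions, and the deformation can be completed. The resulting map of initial states is inverted by using $-\eta$. By (\ref{jac}) its Jacobian is $1+o(1)$, and it changes the Maxwellian weight by a factor $1+o(1)$.

Just before $t_m$ the displacement of the trajectory is
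\[
\delta^2\big[1+(t_m-T)W(T)^{-1}\big]\eta+o(\delta^2).
\]
By (\ref{var}) the outgoing velocities $v_i',v_j'$ then change by $\pm\frac12\delta\,b+o(\delta)$. The vector $b$ is linear in $\eta$ and continuous in $Z$. The matrix in brackets is invertible and $\Pi^T\Pi$ has range $u^\perp$, so $b$ runs over the whole plane $u'^\perp$ as $\eta$ varies. By (\ref{sh}), the new lattices undergo the corresponding shears, while $Z$ changes by $o(1)$.

Thus, in any limit, the conditional law of the new lattices given $Z$ is invariant under these shears. This holds simultaneously for all rational $\eta$, hence for all $b\perp u'$. Choose $b\ne0$ as a function of $v'$, not parallel to any $u'_{ik}$ or $u'_{jk}$ with $k\ne i,j$; this is possible almost surely. Then all the shears are nontrivial, and $(*)$ completes the induction.

The mean number of Newtonian collisions in $[0,t]$ is bounded uniformly in $\delta$. So the model does not explode, and $Y_t$ is the limit of the Newtonian state for each $t$. In particular {\it $Y_t$ is stationary}. Since $|v_i|\le\sqrt{dN}$ on (\ref{mc}), all moments of $R(t)$ converge, locally uniformly in $t$.

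{\bf 5.} A lattice affects the motion only through its first point to reach the disc. Let $Ns$ be the relative path travelled until then, and $w$ the point of arrival. We call $(s,w)$ a {\it clock}. A sample of $\mu$ gives a {\it plain} clock, with density $\Phi(s,w)$ and survival probability $S(s)$. The lattice $z+L$ gives an {\it exit} clock, with density $\Phi_0(s,w,z)$. Each particle belongs to at most one pair with an exit clock.

With $\sigma$ the volume of the unit $(d-1)$-ball,
\begin{equation}
1-\sigma s\le\Phi\le1,\qquad
\frac{1-2^{d-1}\sigma s}{\zeta(d)}\le\Phi_0\le\frac1{\zeta(d)},\qquad
\frac c{1+s}\le S(s)\le\frac1{1+\sigma s}. \label{cl}
\end{equation}
The bounds on $\Phi$ follow from Siegel's formula, since $\Phi$ is the probability that a lattice with one prescribed point has no other point in a cylinder of volume $N\sigma s$. The bounds on $\Phi_0$ and the asymptotics $S(s)\sim\text{const}/s$ are proved in \cite{ms3}. The upper bound on $S$ is the second moment inequality: the number of points in the cylinder has mean and variance $\sigma s$ \cite{at}.

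Given the collision history, the running clocks are independent, each conditioned on not having rung. A clock that has travelled the path $Ns$ rings with impact in $dw$ at a rate $N^{-1}|u|\,h\,dw$. Call it {\it young} if $s\le s_0=2^{-d}/\sigma$. By (\ref{cl}),
\begin{equation}
|h-1|\le2\sigma s\le\tfrac12\quad\text{(young plain clock)},\qquad h\le2\quad\text{(young exit clock)}. \label{haz}
\end{equation}

\section{Model analysis}

Below, $\|\cdot\|_p$ is the $L^p$ norm, and $N_0$ is a large constant depending only on $d$. Except in paragraphs 4 and 5, the constants $c,C$ do not depend on $N$ or $t$.

{\bf 1.} Regard the initial clocks as known, and each exit clock as known from its creation. The remaining clocks are {\it hidden}. The velocities, the known clocks and the paths travelled by the hidden ones form a Markov process that is symmetric under permutations of particles.

A pair with a young hidden clock collides with outgoing direction $n'=\hat u'$ and new exit clock $(s,w)$ at the rate density
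\[
N^{-1}|u|\;h\;2^{1-d}\sin^{3-d}(\theta/2)\;\Phi_0 ,
\]
where $\theta$ is the scattering angle. By (\ref{cl}) and (\ref{haz}) this is at least $c|u|/N$ on the set $\{|\hat u\cdot n'|\le\frac12,\ s\le s_0\}$.

We may therefore mark some collisions as {\it fair}, by independent thinning as in the splitting of Markov chains \cite{me}. Each young hidden pair has fair collisions at the rate $\gamma|u|/N$, with $\gamma=\gamma(d)>0$ and with $(n',s,w)$ uniform on this set.

Interchanging $i$ and $j$ after their collision maps $(n',s,w)$ to $(-n',s,-w)$. All other pairs containing $i$ or $j$ have just received hidden clocks. Hence {\it the law of the state after a fair collision is invariant under the interchange}.

Put a tag on particle 1. At each fair collision of its carrier, pass the tag to the partner with probability $\frac12$. Relabelling the particles accordingly leaves all transition rates unchanged. So, given $Y_0$, the velocity of the carrier has the same law as $v_1(t)$.

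Let $N^{-1}+x_k(t)$ be the probability that $k$ carries the tag, given the marked trajectory, and put $Q=\sum_kx_k^2\le1$. As in the averaging process \cite{al}, a fair collision replaces $x_i,x_j$ by their mean, which lowers $Q$ by $(x_i-x_j)^2/2$.

For a function $g$ of polynomial growth put $\bar g=N^{-1}\sum_kg(v_k)$. Then
\[
\langle g(v_1(t))-\bar g(t)\,|\,Y_0\rangle=\Big\langle\sum_kx_k(t)\,g(v_k(t))\,\Big|\,Y_0\Big\rangle .
\]
The moments of $v_k$ are bounded uniformly in $N$. For $g(v)=v_x$ we have $\bar g=0$ and $\sum_kg(v_k)^2\le dN$. The Cauchy-Schwarz inequality therefore gives, for $p\ge2$,
\begin{equation}
\big\|\langle g(v_1(t))-\bar g(t)|Y_0\rangle\big\|_p\le C\sqrt N\,\langle Q(t)\rangle^{1/2p},\qquad
\big\|\langle v_{1x}(t)|Y_0\rangle\big\|_p\le\sqrt{dN}\,\langle Q(t)\rangle^{1/p}. \label{mix}
\end{equation}

{\bf 2.} First we estimate $Q$ at moderate times, for $N\ge N_0$.

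The joint density of any $n\le N/2+1$ velocities is at most $C$ times the Maxwellian one. Indeed, their ratio is the density of the total momentum and energy of $N-n$ Maxwellian particles, divided by that of $N$ particles at the values (\ref{mc}). These densities are products of Gaussian and $\chi^2$ densities. The first is at most $CN^{-(d+1)/2}$ and the second is at least $cN^{-(d+1)/2}$.

Call a state {\it crowded} if some velocity has at least $N/16$ others within distance $\rho$. For a small constant $\rho$ this has probability at most $CN2^N(C\rho^d)^{N/16}\le e^{-N}$.

Let $t\ge a_0$, and suppose that the state at time $t-a_0$ is not crowded. Then any set of $\lceil N/8\rceil$ particles contains at least $N^2/512$ pairs with $|u|>\rho$. By stationarity their lattices are independent with law $\mu$. So the probability that some such set has no collision during $[t-a_0,t]$ is at most
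\[
2^N(1+\sigma\rho a_0/N)^{-N^2/512}\le e^{-N},
\]
if the constant $a_0$ is large.

Thus, outside an event of probability $3e^{-N}$, the state at time $t$ is not crowded and fewer than $N/8$ particles have been idle during $[t-a_0,t]$. Join $i$ and $k$ by an edge if their clock is young and hidden and $|u_{ik}|>\rho$. A clock created after $t-a_0$ is young, because $|u|\le\sqrt{2dN}$. Each vertex therefore misses at most $N/8+N/16+1\le N/4$ edges.

The sum of $(x_i-x_k)^2$ over all pairs is $NQ$, and the missing edges contribute at most $NQ/2$. Hence
\[
\frac{d\langle Q\rangle}{dt}\le-\frac{\gamma\rho}4\big(\langle Q\rangle-3e^{-N}\big)\qquad(t\ge a_0).
\]
Outside the same event, particle 1 collides at a rate at least $\gamma\rho/2$. The probability that it has not yet collided therefore obeys an inequality of the same form. We obtain
\begin{equation}
\langle Q(t)\rangle\le Ce^{-ct}+3e^{-N},\qquad
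\mathrm{Prob}\{\text{1 has no collision in }[0,t]\}\le Ce^{-ct}+3e^{-N}. \label{q1}
\end{equation}

{\bf 3.} Next we consider long times, for any $N\ge3$. We show that after any collision time $\tau$, whatever the past,
\begin{equation}
\langle Q(\tau+1)\,|\,\text{past}\rangle\le(1-cN^{-14})\,Q(\tau). \label{step}
\end{equation}

Call {\it new} the plain clocks created at $\tau$ and all clocks created later. Call the other running clocks {\it old}, and condition on them. There are fewer than $N^2$ old clocks. Put $\tau_0=c_1N^{-3}$ with $c_1$ small. Then $(\tau,\tau+\tau_0)$ contains an interval $I$ of length $\tau_0/N^2$ in which no old clock is due.

Until a new clock rings, at most $2N^3$ new clocks are created. By (\ref{cl}), each is due within time $\tau_0$ with probability at most $C\tau_0$. So with probability at least $\frac12$, no new clock rings before $I$ and no exit clock is due in $I$. In that case the total collision rate at the start of $I$ is at most $CN^{3/2}$, and $CN^{3/2}|I|$ is small.

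Let $(i,j)$ be the last pair to collide before $I$. The mean of $|u|^2$ over all pairs is $2dN/(N-1)>4$, so the set of velocities has diameter greater than 2. Hence some $k\ne i,j$ has $|u_{ik}|\ge1$ or $|u_{jk}|\ge1$; say the former.

With probability at least $c|I|/N$, the next collision is a fair one of $(i,k)$ in the first half of $I$, its exit clock is not due in $I$, and both outgoing velocities are at distance at least $c/N$ from the other $N-2$ velocities.

After it, each of the $2(N-2)$ pairs joining $i$ or $k$ to another particle has fair rate at least $cN^{-2}$. These pairs form a graph of diameter 2, and $\max x-\min x\ge\sqrt{Q/N}$. So one of them has $(x_a-x_b)^2\ge Q/4N$. With probability at least $c|I|N^{-2}$, the following collision is a fair one of that pair and occurs in $I$. Since $Q$ never increases, this proves (\ref{step}).

Let $P_0(a)=\langle\prod_{i<k}S(a|u_{ik}|/N)\rangle$ be the probability of no collision at all during time $a$. Apply (\ref{step}) repeatedly, each time waiting for the first collision after $\tau+1$. Unless $[0,t]$ contains a collision-free interval of length $a$, at least $\lfloor t/(a+1)\rfloor$ steps are completed by time $t$. Hence
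\begin{equation}
\langle Q(t)\rangle\le(1-cN^{-14})^{\lfloor t/(a+1)\rfloor}+(2t/a)\,P_0(a/2). \label{q2}
\end{equation}

At least $N-1$ pairs have $|u|\ge1$, since every velocity is that far from one end of a diameter. So $P_0(a)\le(1+\sigma a/N)^{1-N}$. Taking $a=\sqrt t$ gives
\begin{equation}
\langle Q(t)\rangle\le t^{-N/8}\qquad(t\ge N^{64},\ N\ge N_0). \label{q3}
\end{equation}

{\bf 4.} In this paragraph and the next, $N\ge3$ is fixed and constants may depend on it.

There are two ways to avoid all collisions up to a time $t\ge1$ while having $|v_{1x}|\ge1$. With generic velocities, (\ref{cl}) gives probability at least $ct^{-N(N-1)/2}$. Alternatively, $v_2,\dots,v_N$ lie within $1/t$ of each other, which has probability at least $ct^{-d(N-2)}$. Then only the $N-1$ clocks of particle 1 need to be long, which costs a further factor $ct^{1-N}$. In either case $|R(t)|\ge t$. This proves (C).

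The mechanism is that of infinite horizons \cite{nsv}. Similar thresholds for moments are known in non-uniformly hyperbolic flows \cite{mel}.

We now show that no other mechanism is more probable. Connect the $N$ velocities by a minimal spanning tree, with edge lengths $y_1\le\dots\le y_{N-1}$. Then $y_{N-1}\ge2/N$. A pair with $|u|<y_m$ lies in one component of the first $m-1$ edges, so there are at most $m(m-1)/2$ such pairs. Hence the product defining $P_0(a)$ is at most $C\prod_m(1+ay_m)^{-m}$.

Multiply all velocities by an independent factor uniform in $[1,2]$. This changes the bound by at most a constant factor. It also gives the edge vectors of each of the finitely many trees a bounded joint density. Thus
\[
P_0(a)\le Ca^{1-N}\int_{y_1\le\dots\le y_{N-2}\le C}\ \prod_{m=1}^{N-2}\frac{y_m^{d-1}\,dy_m}{(1+ay_m)^m}.
\]
Cut the range of each variable into $[0,1/a]$ and $O(\ln a)$ dyadic intervals. A cell with upper endpoints of order $a^{-\xi_m}$, where $1\ge\xi_1\ge\dots\ge\xi_{N-2}\ge0$, contributes $O(a^{-e})$ with
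\[
e=N-1+\sum_{m=1}^{N-2}\big[m(1-\xi_m)+d\,\xi_m\big].
\]
This linear function is minimal at a vertex $\xi=(1,\dots,1,0,\dots,0)$. Its value there is concave in the number of ones, so the minimum is attained with all zeros or all ones. It equals $\kappa_N$.

Thus $P_0(a)\le Ca^{-\kappa_N}(\ln a)^N$ for $a\ge2$. Taking $a=t^{1-\epsilon}$ in (\ref{q2}), we get $\langle Q(t)\rangle=O(t^{-\kappa})$ for every $\kappa<\kappa_N$. By (\ref{mix}),
\begin{equation}
J_q=\int_0^\infty\big\|\langle v_{1x}(t)|Y_0\rangle\big\|_q\,dt<\infty\qquad(2\le q<\kappa_N). \label{J}
\end{equation}

{\bf 5.} For $4\le p<2\kappa_N$ we argue as in Rio's moment inequality \cite{rio}. Conditioning at time $s$ and using H\"older's inequality,
\begin{align*}
\langle|R(t)|^p\rangle&=p(p-1)\int_0^tds\int_s^tds'\,\big\langle|R(s)|^{p-2}v_{1x}(s)v_{1x}(s')\big\rangle\\
&\le CJ_{p/2}\,t\,\max_{s\le t}\|R(s)\|_p^{p-2}.
\end{align*}
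Hence
\begin{equation}
\|R(t)\|_p\le C\sqrt t\qquad(p<2\kappa_N). \label{ui}
\end{equation}

By (\ref{J}), the function $\chi(Y_0)=\int_0^\infty\langle v_{1x}(t)|Y_0\rangle\,dt$ is square integrable. The process $R(t)+\chi(Y_t)-\chi(Y_0)$ is a martingale with stationary increments; call its variance $2D_Nt$. If $Y_t$ is ergodic, the central limit theorem for Markov processes \cite{bh} applies. The moments of order below $2\kappa_N$ then converge by (\ref{ui}).

Both ergodicity and $D_N>0$ follow from one assertion: {\it if $f(Y_t)+\vartheta R(t)=f(Y_0)$ almost surely for each $t$, where $\vartheta$ is $0$ or $1$, then $\vartheta=0$ and $f$ is constant.}

Let $F$ be the functional of a trajectory equal to the value that $f(Y_t)+\vartheta R(t)$ takes for almost all large $t$. For the trajectory restarted at a collision time $t_m$ it equals $f(Y_0)-\vartheta R(t_m)$. This value is fixed before the new lattices are drawn. So, almost surely, the restarted $F$ is a constant determined by the pair $(i,j)$, the incoming and outgoing velocities $v,v'$, and the surviving lattices.

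Take two such sets of data that differ only in the surviving lattices, and drive both by the same new lattices. With positive probability, $i$ collides in turn with every $k\ne i,j$ before any surviving clock rings. The two trajectories then have the same $R$, and they coincide from the last of these collisions on. Hence the constant is a function $G_{ij}(v,v')$ alone.

Suppose that the first two collisions are $(i,j)$ and $(i,k)$, with successive velocities $v,v',v''$. Then
\[
G_{ij}(v,v')-G_{ik}(v',v'')=\vartheta\,(t_2-t_1)\,v'_{1x}.
\]
For small $t_2-t_1$, the law of $v$, the two outgoing directions and $t_2-t_1$ has an almost everywhere positive density with respect to the product of uniform measures. Since the left side does not involve $t_2-t_1$, we must have $\vartheta=0$.

Under that product measure, $v$ and $v''$ are independent given $v'$. So both $G_{ij}(v,v')$ and $G_{ik}(v',v'')$ equal one function of $v'$. Thus each $G_{ij}$ is a function of its first argument alone, and also of its second argument alone. It follows that this function is invariant under orthogonal transformations of $u_{ij}$, and that it is the same for all pairs.

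It is therefore invariant under the reflections of $\{\sum v_i=0\}$ in the vectors with $v_i=-v_j\ne0$ and all other components zero. These vectors span the space and cannot be split into two orthogonal families, so the reflections generate an infinite irreducible group. The closure of such a group is the full orthogonal group \cite{ep}. The function is thus constant on (\ref{mc}), and so is $f$.

This proves (B), except for the bound on $D_N-D$.

{\bf 6.} Let again $N\ge N_0$. With $F_0$ the Maxwellian, the Boltzmann-Lorentz operator is
\[
\mathcal Lg(v)=\int F_0(v_*)\,|v-v_*|\int_{|w|<1}[g(v')-g(v)]\,dw\,dv_* .
\]
Its jump kernel is $(2\pi)^{-1/2}|v'-v|^{2-d}e^{-(v'\cdot\omega)^2/2}$, where $\omega$ is the direction of $v'-v$. This is bounded below on compact sets. Also $|v'|^2-|v|^2=(v_*\cdot\omega)^2-(v\cdot\omega)^2$, which gives $\mathcal L|v|^{2k}\le C_k-|v|^{2k}$.

These are the standard minorization and drift conditions \cite{me}. So for each $g$ of polynomial growth and zero Maxwellian mean, $\mathcal L\varphi=-g$ has a solution with the same two properties.

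Let $\mathcal L\varphi=-v_x$. By definition $D=\int F_0\,v_x\varphi\,dv$. The function $\Gamma=\mathcal L\varphi^2-2\varphi\mathcal L\varphi$ has mean $2D>0$. Let $\mathcal L\psi=2D-\Gamma$.

Now let $\mathcal F_t$ be the history of velocities on $[0,t]$, with all clocks hidden. For $g$ of polynomial growth, let $M^g$ be the compensated sum of the jumps of $g(v_1)$ at collisions with young clocks. Define $E^g$ by
\begin{equation}
g(v_1(t))-g(v_1(0))=M^g_t+\int_0^t\mathcal Lg(v_1)\,ds+E^g_t. \label{dec}
\end{equation}
We claim that $\|E^g_t-E^g_s\|_p\le CN^{-1/2}$ for $|t-s|\le1$ and every $p$.

Let $a$ be the time since the last collision of particle 1, or since time zero if there was none. Its tail is bounded by (\ref{q1}) and stationarity. Every clock of particle 1 has travelled at most $a|u|$. There are four contributions to $E^g$.

(i) In the compensator, replace $h$ by 1 and add the pairs that are not young, also with $h=1$. Except for a young exit clock, (\ref{haz}) bounds the change of $h$ by $C(1+|u|)\min(1,a/N)$. The total cost is $O(1/N)$ in $L^p$.

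(ii) There is at most one exit clock. It costs at most $CN^{-1}\max_k(1+|v_k|)^C$, which is $O(N^{-1/2})$ in $L^p$.

(iii) The compensator is now an empirical average over the partners $v_k$, whose Maxwellian mean is $\mathcal Lg(v_1)$. Split the partners into two halves and use the density bound of paragraph 2. The moment inequality for sums of independent variables gives an error $O(N^{-1/2})$.

(iv) A collision with a clock that is not young requires $a>c\sqrt N$. At most one occurs in a unit interval, with probability at most $Ce^{-c\sqrt N}$. Its jump is bounded by a power of $N$.

This proves the claim. The same estimates show that the predictable quadratic variation $V_t$ of $M=M^\varphi$ satisfies $dV_t/dt=\Gamma(v_1)+O(N^{-1/2})$ in $L^p$. They also show that the compensators of all powers of the jumps have rates bounded in $L^p$.

Burkholder's inequality therefore gives $\|M^g_t\|_p\le C\sqrt t$ for $t\ge1$. Applying (\ref{dec}) to $\psi$, we obtain
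\begin{equation}
\|V_t-2Dt\|_p\le C\big(\sqrt t+tN^{-1/2}\big). \label{V}
\end{equation}

{\bf 7.} For $g=\varphi$, equation (\ref{dec}) reads
\[
R(t)=M_t+E_t-\varphi(v_1(t))+\varphi(v_1(0)),\qquad E=E^\varphi .
\]
The bound $E_t=O(tN^{-1/2})$ is useless for $t\gtrsim N$, and we improve it by Gordin's method \cite{go}.

Let $e_k$ be the increment of $E-\bar\varphi$ over $[k,k+1]$. As in (iii), $\|\bar\varphi\|_p\le CN^{-1/2}$, so $\|e_k\|_p\le CN^{-1/2}$. On the other hand, $e_k$ is also the increment of
\[
R-M+\varphi(v_1)-\bar\varphi ,
\]
and in particular has zero mean. Take $\mathcal F_k$ trivial for $k<0$. By (\ref{mix}), stationarity and the Markov property of $Y_t$, for $j\ge0$
\[
\|\langle e_k|\mathcal F_{k-j}\rangle\|_p\le\beta_j=C\min\big\{N^{-1/2},\ \sqrt N\,\langle Q(j)\rangle^{1/2p}\big\}.
\]
Put also $\beta_{-1}=CN^{-1/2}$.

Suppose that $N\ge32p$. The terms with $j\le C\ln N$ sum to $O(N^{-1/2}\ln N)$. By (\ref{q1}), the following terms up to $j=N^{64}$ sum to $O(N^{-1/2})$. By (\ref{q3}), the remaining terms are at most $C\sqrt N j^{-2}$. Hence $\sum_j\beta_j\le CN^{-1/2}\ln N$.

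Now write
\[
e_k=\sum_{j\ge-1}\big[\langle e_k|\mathcal F_{k-j}\rangle-\langle e_k|\mathcal F_{k-j-1}\rangle\big].
\]
For each $j$ the brackets are martingale differences in $k$, of norm at most $2\beta_j$. Burkholder's inequality gives $\|\sum_{k<t}e_k\|_p\le C\sqrt t\sum_j\beta_j$. Therefore, for all $t\ge1$,
\begin{equation}
\|R(t)-M_t\|_p\le C\big(1+\sqrt t\,N^{-1/2}\ln N\big). \label{RM}
\end{equation}

Finally, define Hermite polynomials by $\sum_nH_n(x,a)\lambda^n/n!=\exp(\lambda x-\lambda^2a/2)$, so that $\partial_aH_n+\frac12\partial_x^2H_n=0$. In It\^o's formula for $H_n(M_t,V_t)$, the only drift comes from the third-order Taylor remainder of the jumps. It vanishes for $n\le2$, and otherwise has mean $O((1+t)^{(n-3)/2})$. Thus
\[
\langle H_n(M_t,V_t)\rangle=O(t^{(n-1)/2}).
\]
Use (\ref{V}) and (\ref{RM}), with $p=\max(n,2)$, to replace $(M_t,V_t)$ by $(R(t),2Dt)$. By homogeneity,
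\[
\big\langle H_k\big(R(t)/\sqrt{2Dt},\,1\big)\big\rangle=O\big(t^{-1/2}+N^{-1/2}\ln N\big)\qquad(1\le k\le n).
\]
The power $x^n$ equals $g_n$ plus a linear combination of these polynomials. This proves (\ref{A}) for $N\ge\max(N_0,64n)$.

For the finitely many smaller $N$ with $2\kappa_N>n$, the left side of (\ref{A}) is bounded by (\ref{ui}), and it suffices to enlarge $C_n$. This proves (A). Taking $n=2$ and $t\to\infty$ gives the remaining bound in (B).

\section{Conclusion}

In the Boltzmann-Grad limit at fixed $N$, self-diffusion in the finite gas can be followed from Newton's equations to arbitrarily long times. The ratio $\langle R^4\rangle/3\langle R^2\rangle^2$ does not grow logarithmically. It stays within $O(t^{-1/2}+N^{-1/2}\ln N)$ of unity for large $t$ and $N$, before, at and after $t=N$, and it tends to unity for every $N\ge3$. Thus the non-Gaussian stage and the peculiar time of \cite{k2} are absent from the exact dynamics in this limit. The Gaussian asymptotics that the model of \cite{k2} could not reach is established by (B).

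The finiteness of the gas shows itself in the order of moments. In \cite{k2}, Gaussian asymptotics was understood as convergence of all normalized moments. By (C), this fails for every finite $N$, because the whole gas occasionally stops colliding. The critical order is $2\kappa_N$, which equals $N(N-1)$ for $N\le2d+1$ and grows linearly with $N$ thereafter.

The borderline order $p=2\kappa_N$ and the optimal error in (\ref{A}) are not determined here. The corresponding statements at $t\gtrsim N$ for a gas whose mean free path is comparable with the torus would require a different derivation from that of Section II.

\end{document}
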